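# The Duistermaat index on a Hilbert space: existence and the exact range of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Cox, Latushkin and Sukhtaiev characterized the Duistermaat index in finite dimension by three axioms. We construct an index satisfying these axioms on all Lagrangian triples of $H\oplus H$, for any complex Hilbert space $H$, with no Fredholm, compactness or transversality hypothesis. The axioms determine the function $\iota(L,\cdot,M)$ if and only if the pair $(L,M)$ is semibounded. They allow finite values on finite-rank perturbations of $L$ if and only if the spectrum of $L$ relative to $M$ has arbitrarily large multiplicative gaps. We also weaken the normalization axiom, and extend the counting formula for self-adjoint extensions to infinite defect numbers.

## 1. Introduction

Let $H\ne0$ be a complex Hilbert space. Equip $V=H\oplus H$ with
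$$\omega((x,y),(x',y'))=\langle x,y'\rangle-\langle y,x'\rangle .$$
Let $\Lambda$ be the set of Lagrangian subspaces $L=L^\omega$. These are the self-adjoint relations in $H$. Each is the sum of the graph of a self-adjoint operator in a closed subspace $H_0$ and the space $0\oplus H_0^\perp$. The spectrum $\sigma(L)$, spectral subspaces and lower bounds of $L$ refer to that operator.

We identify an operator $A$ with its graph $G_A$, and put $G_\infty=0\oplus H$. Two Lagrangians are *transversal* if $V$ is their algebraic direct sum. Symplectic maps are bounded and invertible.

For a Hermitian form, $n_-\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions of its finite-dimensional negative definite subspaces. We write $n_-(L)$ for the index of the form $(x,y)\mapsto\langle x,y\rangle$ on $L$.

**Definition.** An *index function* is a map $c:\Lambda^3\to[0,\infty]$ such that:

- **(N)** $c(G_0,G_A,G_\infty)=n_-(A)$ for every bounded self-adjoint $A$;
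- **(I)** $c$ is invariant under symplectic maps;
- **(C)** $c(L_1,L_2,L_3)+c(L_1,L_3,L_4)=c(L_1,L_2,L_4)+c(L_2,L_3,L_4)$.

### Previous results

The main theorem of Berkolaiko, Cox, Latushkin and Sukhtaiev [1, Theorem 1.1] says that for $H=\mathbb C^n$ there is exactly one index function with values in $\{0,\dots,n\}$. It is the index of Duistermaat [7], developed further in [15]. The related Kashiwara–Maslov index has finite-dimensional axiomatizations in [4] and [5].

The infinite-dimensional theories known to me restrict the configurations.

- The triple index of Kirk and Lesch [9] requires pairwise Fredholm Lagrangians, two of whose projections differ by a compact operator.
- The Hörmander index of [3, 8] requires Fredholm hypotheses.
- The indices of Neeb and Ørsted [10] and of Wahl [13] require pairwise transversality.

These are different invariants from the nonnegative one studied here. The formulas of [1] and [7] do not extend directly, since they become $\infty-\infty$.

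### New results

For $k\in\{2,3\}$ and $v=(v_1,\dots,v_k)\in L_1\times\dots\times L_k$, put
$$s(v)=\sum_j v_j,\qquad q(v)=\operatorname{Re}\sum_{i<j}\omega(v_j,v_i),$$
and define
$$\iota(L_1,\dots,L_k)=\min_{t>0}\;n_-\big(q+t\|s\|^2\big).\tag{1}$$
On $\ker s$, the form $q$ is, up to convention, the form of Wall [14] and Thomas [12]. Formula (1) replaces the constraint $s=0$ by a penalty.

**Theorem A (existence).** *For every $H$, the function $\iota$ on $\Lambda^3$ is an index function. It satisfies $\iota(G_0,L,G_\infty)=n_-(L)$ for every $L\in\Lambda$. For all bounded self-adjoint $A,B,C$,*
$$\iota(G_A,G_B,G_C)+n_-(C-A)=n_-(B-A)+n_-(C-B).\tag{2}$$

Given an ordered pair $(L,M)$, choose a symplectic $g$ with $gM=G_\infty$. Call the pair

- *semibounded* if $gL$ is bounded below;
- *lacunary* if $\sigma(gL)$ misses intervals $[a,b]$ or $[-b,-a]$ with $a\ge1$ and $b/a$ arbitrarily large.

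Neither notion depends on $g$ (Lemmas 3.1 and 5.2). Semibounded pairs are lacunary. If $L+M$ is closed, then $gL$ has closed domain, so the pair is semibounded. This covers all Fredholm pairs, and all pairs in finite dimension.

**Theorem B (exact range of uniqueness).** *Let $L,M\in\Lambda$. All index functions agree on all triples $(L,K,M)$, $K\in\Lambda$, if and only if $(L,M)$ is semibounded. For every other pair, $\iota(L,\cdot,M)\equiv\infty$.*

*In particular, $\iota$ is the pointwise largest index function. It is the only one that is infinite on every triple whose outer pair is not semibounded.*

Thus $\iota(L,L,M)$ can be infinite. The next theorem says exactly when the axioms force this. Put $r(L,L')=\dim L/(L\cap L')$, and write $L\sim L'$ if this number is finite.

**Theorem C (exact obstruction to finiteness).** *For $L,M\in\Lambda$ the following are equivalent.*

1. *The pair $(L,M)$ is lacunary.*
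2. *Some index function is finite on all triples $(L',L'',M)$ with $L'\sim L''\sim L$.*
3. *Some index function is finite on at least one triple $(L,L',M)$ with $L'\sim L$.*

For example, if $L=-i\,d/dx$ on the circle, every index function has $c(L,L,G_\infty)=\infty$. So the finite-dimensional identity $\iota(L,L,M)=0$ cannot be kept for all pairs, even if real values are allowed.

The next result strengthens [1, Theorem 1.1] in finite dimension too. It shows that the Morse index need not be postulated.

**Theorem D (normalization).**

(a) *Let $c:\Lambda^3\to[0,\infty]$ satisfy (I) and (C). Suppose that $c(G_0,G_A,G_\infty)=0$ for all bounded $A\ge0$, and that $c(G_0,G_{-P},G_\infty)=1$ for one rank-one orthogonal projection $P$. Then $c$ satisfies (N).*

(b) *Let $H=\mathbb C^n$ and let $\mathcal A$ be an abelian group. The maps $\Lambda^3\to\mathcal A$ satisfying (I) and (C) are exactly*
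$$\iota(L_1,L_2,L_3)\,a+f(r(L_1,L_2))+f(r(L_2,L_3))-f(r(L_1,L_3)),$$
*with uniquely determined $a\in\mathcal A$ and $f:\{0,\dots,n\}\to\mathcal A$.*

Section 8 applies Theorem A to self-adjoint extensions with arbitrary defect numbers.

## 2. Charts

We use three standard facts.

- The symplectic group is transitive on $\Lambda$.
- The symplectic maps fixing $G_\infty$ act by $L\mapsto T^*LT+C$, where $T$ is a bounded bijection and $C$ is bounded and self-adjoint.
- The Lagrangians transversal to $G_\infty$ are the graphs of bounded self-adjoint operators.

We write $L\cong T^*LT+C$, also when $T$ acts between different Hilbert spaces.

A *chart at $N$* is a symplectic map sending $N$ to $G_\infty$. If $L_1,L_2$ are transversal to $N$, they become bounded operators $A_1,A_2$ in such a chart. The number
$$n_N(L_1,L_2)=n_-(A_2-A_1)$$
does not depend on the chart. By (N) and (I), every index function satisfies
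$$c(L_1,L_2,N)=n_N(L_1,L_2).\tag{3}$$

For bounded self-adjoint $B$, the map $(x,y)\mapsto(y-Bx,-x)$ is a chart at $G_B$. It sends $L$ to $-(L-B)^{-1}$, and $G_\infty$ to $G_0$. Hence $L$ is transversal to $G_B$ exactly when $(L-B)^{-1}$ is a bounded operator on $H$, and
$$n_{G_B}(L_1,L_2)=n_-\big((L_1-B)^{-1}-(L_2-B)^{-1}\big).\tag{4}$$

**Lemma 2.1.** *Let $(L_1,M),\dots,(L_m,M)$ be semibounded, and let $K\in\Lambda$ be arbitrary. There is $N\in\Lambda$, transversal to $M$, $K$ and all $L_i$, with $n_N(L_i,M)=0$ for all $i$.*

*Proof.* We may assume $M=G_\infty$ and, after adding a constant, $L_i\ge0$. Let $B=-1$ on the spectral subspace of $K$ for $(-\infty,-3/2]$, and $B=-2$ on its orthogonal complement. Then $\sigma(K-B)$ misses $(-1/2,1/2)$, and $L_i-B\ge1$. By (4), $N=G_B$ works. ∎

In particular, any two Lagrangians have a common transversal. In a chart at that transversal, $r(L_1,L_2)=\operatorname{rank}(A_2-A_1)$. So $r$ is symmetric and $\sim$ is an equivalence relation.

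## 3. Existence

The index in (1) is nonincreasing in $t$, so $\iota$ is its value for large $t$. We repeatedly use the following consequence.

> The value (1) is unchanged if $\|s\|$ is replaced by an equivalent Hilbert seminorm, or if a form bounded in absolute value by a constant times $\|s\|^2$ is added to $q$.

This gives (I). For $\theta(x,y)=(x,-y)$, the definition also gives
$$\iota(\theta L_3,\theta L_2,\theta L_1)=\iota(L_1,L_2,L_3).\tag{5}$$

**Lemma 3.1.**

(a) *$\iota(L,M)=0$ if $(L,M)$ is semibounded, and $\iota(L,M)=\infty$ otherwise.*

(b) *If $\iota(L_1,L_2,L_3)<\infty$, then $(L_i,L_j)$ is semibounded for all $i<j$.*

(c) *$\iota(G_0,L,G_\infty)=n_-(L)$.*

*Proof.* (a) Take $M=G_\infty$. Write $v_1=(x,y)\in L$ and $v_2=(0,w-y)$, with $w\in H$ free. Then
$$s=(x,w),\qquad q=\langle x,y\rangle-\operatorname{Re}\langle w,x\rangle .$$
The last term is $O(\|s\|^2)$, so $\iota(L,G_\infty)=\min_t n_-(L+t)$. This is $0$ if $L$ is bounded below, and $\infty$ otherwise.

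(b) Setting the remaining variable to zero gives $\iota(L_i,L_j)\le\iota(L_1,L_2,L_3)$.

(c) Write $v_1=(u-x,0)$, $v_2=(x,y)\in L$ and $v_3=(0,w-y)$, with $u,w$ free. Then $s=(u,w)$ and $q=\langle x,y\rangle-\operatorname{Re}\langle w,u\rangle$. Discarding the last term gives the claim. ∎

**Proof of (2).** By (I) we may assume $C=0$. Put $X=B-A$, $Y=C-B$ and $Z=X+Y$. Parametrize $G_A\times G_B\times G_C$ by $p,p',u\in H$:
$$v_1=(p,-Zp),\qquad v_2=(p'-p,-Y(p'-p)),\qquad v_3=(u-p',0).$$
For $k=(p,p')$ put
$$d(k)=\langle p,Xp\rangle+\langle p',Yp'\rangle,\qquad \beta k=Xp+Yp'.$$
Direct calculation gives $s=(u,-\beta k)$ and $q=d(k)-\operatorname{Re}\langle u,\beta k\rangle$. Therefore
$$\iota(G_A,G_B,G_C)=\min_t n_-(d_t),\qquad d_t(k)=d(k)+t\|\beta k\|^2 .$$
Since $n_-(d)=n_-(X)+n_-(Y)$, it remains to prove
$$n_-(d)=n_-(Z)+n_-(d_t)\quad\text{for large }t.\tag{6}$$

Let $Rh=(h,h)$. Then $\beta R=Z$, and the sesquilinear form of $d$ satisfies $d(Rh,k)=\langle h,\beta k\rangle$. In particular $n_-(d)\ge n_-(Z)$, which proves (6) when $n_-(Z)=\infty$.

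Suppose $n_-(Z)<\infty$. Let $H_-$ and $H_+$ be the spectral subspaces of $Z$ for $(-\infty,0)$ and $[0,\infty)$. Since $Z$ is bijective on $H_-$,
$$H\oplus H=RH_-\dotplus\mathcal E,\qquad \mathcal E=\beta^{-1}(H_+).$$
This decomposition is orthogonal for both $d$ and $d_t$.

On $RH_-$ the form $d$ is negative definite. There $d_t(Rh)=\langle h,(Z+tZ^2)h\rangle$ is positive definite for large $t$.

On $\mathcal E$ the two forms are congruent. To see this, let
$$\Phi=t\big(1+\sqrt{1+tZ}\big)^{-1}\ \text{ on }H_+,\qquad T=1+R\Phi\beta\ \text{ on }\mathcal E .$$
The map $T$ preserves $\mathcal E$ because $RH_+\subset\mathcal E$. It is invertible because $1+\Phi\beta R=\sqrt{1+tZ}$ is invertible on $H_+$. Since $2\Phi+\Phi Z\Phi=t$,
$$d(Tk)=d(k)+\langle\beta k,(2\Phi+\Phi Z\Phi)\beta k\rangle=d_t(k).$$
This proves (6). ∎

In invariant form, (2) says that for any common transversal $N$,
$$\iota(L_1,L_2,L_3)+n_N(L_1,L_3)=n_N(L_1,L_2)+n_N(L_2,L_3).\tag{7}$$

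**Proof of Theorem A.** Only (C) remains. Suppose its right side is finite. By Lemma 3.1(b), $(L_i,L_4)$ is semibounded for $i=1,2,3$. Lemma 2.1 gives a common transversal $N$ with $n_N(L_i,L_4)=0$. By (7),
$$\iota(L_i,L_j,L_4)=n_N(L_i,L_j).\tag{8}$$
Now (C) is exactly (7).

If the left side of (C) is finite, apply the same argument to $(\theta L_4,\theta L_3,\theta L_2,\theta L_1)$ and use (5). If neither side is finite, there is nothing to prove. ∎

**Lemma 3.2.**

(a) *If $(L,M)$ and $(L',M)$ are semibounded, then $\iota(L,L',M)\le r(L,L')$. In particular $\iota(L,L,M)=0$.*

(b) *$\iota(L,K,L)=r(L,K)$ for all $L,K$.*

(c) *If $L\sim L'$, then $(L,L')$ is semibounded, and $\iota(L,K,L')<\infty$ implies $K\sim L$.*

*Proof.* Part (a) follows from Lemma 2.1 and (7), as in (8).

Let $L\sim L'$. In a chart at $L'$, the relation $L$ has finite-dimensional domain, so $(L,L')$ is semibounded. By Lemma 2.1 and (7), there is a chart in which $L,K,L'$ are bounded operators $A,B,A'$ and
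$$\iota(L,K,L')=n_-(B-A)+n_-(A'-B).$$
For $A'=A$ this is $\operatorname{rank}(B-A)$, proving (b). In general $A'-A$ has finite rank, so finiteness of the sum forces $B-A$ to have finite rank. ∎

For $H=\mathbb C^n$, part (a) recovers the bound $\iota\le n$.

## 4. Uniqueness and normalization

**Proposition 4.1.** *If $(L,M)$ is semibounded, then $c(L,K,M)=\iota(L,K,M)$ for every index function $c$ and every $K$.*

*Proof.* Choose $N$ transversal to $L,K,M$ with $n_N(L,M)=0$. By (C) and (3),
$$c(L,K,M)=n_N(L,K)+n_N(K,M).$$
The right side does not depend on $c$. ∎

Together with Lemma 3.1(b), this proves Theorem B except for its "only if" part, which is proved in Section 7.

**Proof of Theorem D.** First let $c$ take values in $[0,\infty]$ or in an abelian group, and satisfy (I) and (C). Put $\gamma(A)=c(G_0,G_A,G_\infty)$, and assume $\gamma(A)=0$ for $A\ge0$.

By (I), $\gamma$ is invariant under congruence, and $c(L_1,L_2,N)=\gamma(A_2-A_1)$ in a chart at a common transversal $N$. If $A+1$ is invertible, (C) for $(G_0,G_A,G_\infty,G_{-1})$ gives
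$$\gamma(A)=\gamma\big(A(A+1)^{-1}\big)+\gamma\big((A+1)^{-1}\big).\tag{9}$$

For a finite-rank orthogonal projection $Q$, put $h(Q)=\gamma(1-2Q)$. Let $P,Q$ be such projections with $PQ=0$. We apply (9) twice.

- Take $A=-\frac12P-2Q+(1-P-Q)$. This gives $h(P+Q)=h(P)+h(Q)$.
- Take $A=P-2Q$. This gives $\gamma(P-2Q)=h(Q)$.

Let $a$ be the common value of $\gamma$ on negative rank-one operators. Then
$$\gamma(P-2Q)=\gamma(1-2Q)=(\operatorname{rank}Q)\,a.\tag{10}$$

(a) Here $a=1$. Since $c\ge0$, (C) for $(G_0,G_X,G_{X+Y},G_\infty)$ gives $\gamma(X+Y)\le\gamma(X)+\gamma(Y)$. Hence $\gamma$ is nonincreasing in the operator order.

If $n_-(A)<\infty$, let $Q$ be the negative spectral projection of $A$. Then $A\ge-\|A\|Q$, so $\gamma(A)\le n_-(A)$ by (10).

Conversely, let $k\le n_-(A)$ be finite. Let $Q$ project onto a $k$-dimensional subspace on which $A$ is negative definite. By Cauchy–Schwarz, $A\le-\varepsilon Q+t(1-Q)$ for some $\varepsilon,t>0$. So $\gamma(A)\ge k$ by (10). Thus $\gamma=n_-$.

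(b) Write $\delta f$ for the three terms involving $f$. The map $\delta f$ satisfies (I) and (C), and $\delta f(G_0,G_A,G_\infty)=f(\operatorname{rank}A)$.

Given $c$, we must therefore take $f(k)=c(G_0,G_P,G_\infty)$, where $P$ is an orthogonal projection of rank $k$. Then (10) applies to $c-\delta f$ and determines $a$. Every Hermitian matrix is congruent to some $P-2Q$. Hence $c-\delta f=\iota\,a$ whenever the third Lagrangian is transversal to the other two. Applying (C) with a common transversal extends this to all triples. ∎

## 5. Lacunary pairs admit finite values

For $\kappa>1$ put
$$I_\kappa(\lambda)=\{\mu\lambda:\kappa^{-1}\le\mu\le\kappa\},\qquad E_\kappa(L)=\{\lambda\in\mathbb R:|\lambda|\ge\kappa,\ I_\kappa(\lambda)\cap\sigma(L)=\emptyset\}.$$
The sets $E_\kappa(L)$ decrease as $\kappa$ grows. The pair $(L,G_\infty)$ is lacunary exactly when they are all nonempty.

The first lemma is classical.

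**Lemma 5.1.** *If $r(L,L')=r<\infty$, then an open interval missing $\sigma(L)$ contains at most $r$ points of $\sigma(L')$. In particular, $\sim$ preserves boundedness from below.*

*Proof.* It suffices to treat an interval $(m-\delta,m+\delta)$. On $L$ we have $\|y-mx\|\ge\delta\|x\|$. If the interval contained $r+1$ points of $\sigma(L')$, then $L'$ would have an $(r+1)$-dimensional subspace whose nonzero elements satisfy $\|y-mx\|<\delta\|x\|$. That subspace would meet $L\cap L'$ nontrivially, a contradiction. ∎

**Lemma 5.2.** *Let $g$ be a symplectic map fixing $G_\infty$, and let $\kappa>1$. There is $\kappa'\ge\kappa$ with the following properties.*

(a) *$E_{\kappa'}(L)\subset E_\kappa(gL)$ for every $L$.*

(b) *If $L\sim L'$ and $\lambda\in E_{\kappa'}(L)\cap E_{\kappa'}(L')$, then*
$$\iota(gL,gL',G_\lambda)=\iota(L,L',G_\lambda)\le r(L,L').$$

*Proof.* Suppose $[m-\delta,m+\delta]$ misses $\sigma(L)$ and contains the spectrum of a bounded self-adjoint $B$. Then $\|(B-m)(L-m)^{-1}\|<1$. By a Neumann series, $L$ is transversal to $G_B$.

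We have $g^{-1}G_\mu=G_{\mu P+C}$, with $P$ positive and invertible and $C$ bounded. If $\kappa'$ is large, then
$$\sigma(\mu P+C)\subset I_{\kappa'}(\lambda)\qquad\text{whenever }|\lambda|\ge\kappa'\text{ and }\mu\in I_\kappa(\lambda).$$
For $\lambda\in E_{\kappa'}(L)$, it follows that $gL$ is transversal to all these $G_\mu$. This proves (a).

For (b), let $B_\tau=(1-\tau)\lambda+\tau(\lambda P+C)$ for $0\le\tau\le1$. Its spectrum lies in $I_{\kappa'}(\lambda)$, so it is transversal to $L$ and $L'$. The self-adjoint operators
$$(L-B_\tau)^{-1}-(L'-B_\tau)^{-1}$$
are norm continuous in $\tau$ and have constant finite rank $r(L,L')$. Their positive and negative indices are lower semicontinuous with constant sum, hence constant. By (3) and (4), comparing $\tau=0$ with $\tau=1$ proves (b). ∎

**Proof of Theorem C, 1 ⇒ 2.** Take $M=G_\infty$. If $L$ is bounded below, then $\iota$ works, by Lemmas 5.1 and 3.2(a). So assume that $L$ is not bounded below.

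*Step 1: an ultrafilter.* The sets $E_\kappa(L')$, for $\kappa>1$ and $L'\sim L$, have the finite intersection property. Indeed, given $\kappa$ and $L_1,\dots,L_m\sim L$, put $r=\sum_i r(L,L_i)$ and choose $\lambda\in E_{\kappa^{3r+2}}(L)$. The $r+1$ intervals $I_\kappa(\kappa^{3j}\lambda)$, $0\le j\le r$, are disjoint and lie in one open gap of $\sigma(L)$. By Lemma 5.1, one of them misses every $\sigma(L_i)$.

Choose an ultrafilter $\mathcal U$ on $\mathbb R$ containing all these sets. Let
$$\mathcal P=\{gL':\ L'\sim L,\ g\text{ symplectic},\ gG_\infty=G_\infty\}.$$
This set is closed under $\sim$, and none of its members is bounded below. By Lemma 5.2(a), $E_\kappa(L')\in\mathcal U$ for all $L'\in\mathcal P$ and all $\kappa$.

*Step 2: the function.* For $L_1\sim L_2$ in $\mathcal P$, define
$$e(L_1,L_2)=\lim_{\lambda\to\mathcal U}\iota(L_1,L_2,G_\lambda).$$
By Lemma 5.2(b), this is a finite integer, invariant under the stabilizer of $G_\infty$.

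Call the symplectic images of these triples $(L_1,L_2,G_\infty)$ *exceptional*. Define $c=e(L_1,L_2)$ on them, and $c=\iota$ on all other triples. Then $c$ is well defined and satisfies (I). The outer pair of an exceptional triple is not semibounded, so (N) also holds.

*Step 3: the cocycle identity.* Assume $L_4=G_\infty$, and abbreviate $c_{ijk}=c(L_i,L_j,L_k)$, and likewise for $\iota$.

Suppose first that $L_1$ is bounded below. Then $c_{134}=\iota_{134}$ and $c_{124}=\iota_{124}$. If $(L_1,L_2,L_3)$ is exceptional, then $\iota_{134}=\infty$ by Lemma 3.1(b). If $(L_2,L_3,L_4)$ is exceptional, then likewise $\iota_{124}=\infty$. So each side of (C) has the same value for $c$ as for $\iota$.

Now suppose that $L_1$ is not bounded below.

- If the left side is finite, then $(L_1,L_3,L_4)$ is exceptional, so $L_1\sim L_3$ in $\mathcal P$. By Lemma 3.2(c), $c_{123}=\iota_{123}$, and its finiteness gives $L_2\sim L_1$.
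- If the right side is finite, then $(L_1,L_2,L_4)$ is exceptional. Hence $L_2$ is not bounded below, and $(L_2,L_3,L_4)$ must be exceptional too.

So either both sides are infinite, or $L_1\sim L_2\sim L_3$ in $\mathcal P$. In the latter case (C) is the limit along $\mathcal U$ of the cocycle identity for $\iota$ at $(L_1,L_2,L_3,G_\lambda)$. ∎

The implication 2 ⇒ 3 is trivial.

## 6. Non-lacunary pairs force infinite values

We show that a non-lacunary pair contains a discrete Dirac operator whose boundary conditions are permuted by $SL_2(\mathbb R)$. For $\rho>1$, let $\Delta_\rho$ be the diagonal operator with simple eigenvalues $\pm\rho^k$, $k\ge1$.

**Lemma 6.1.** *If $(L,G_\infty)$ is not lacunary, then $L\cong\Delta_\rho\oplus R$ for some $\rho>1$ and some self-adjoint relation $R$.*

*Proof.* Choose $\kappa$ with $E_\kappa(L)=\emptyset$, and let $\rho=5\kappa^2$. The intervals $I_{2\kappa}(\pm\rho^k)$, $k\ge1$, are disjoint. Each has a point of $\sigma(L)$ in its interior, and hence a nonzero spectral subspace.

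Put $\psi(\mu)=\rho^k/|\mu|$ on $I_{2\kappa}(\pm\rho^k)$, and $\psi=1$ elsewhere. Let $T=\psi(L)^{1/2}$, extended by the identity on the multivalued part. Then $T$ is bounded and invertible, and every $\pm\rho^k$ is an eigenvalue of $T^*LT$. Split off one eigenvector for each. ∎

**Lemma 6.2.** *For every $\rho>1$ there is a family of self-adjoint operators $A_\ell$ in one Hilbert space, indexed by the lines $\ell\subset\mathbb R^2$ through $0$, such that:*

(a) *$r(A_\ell,A_{\ell'})=1$ for $\ell\ne\ell'$;*

(b) *$A_{\ell_0}\cong\Delta_\rho$ for $\ell_0=\mathbb R(1,0)$;*

(c) *for each $\alpha\in SL_2(\mathbb R)$, some symplectic map fixing $G_\infty$ sends every $A_\ell$ to $A_{\alpha\ell}$.*

*Proof.* Let $\mathfrak h$ be the space of sequences $(a_k)_{k\ge0}$ with $\|a\|^2=\sum\rho^{-k}|a_k|^2<\infty$. Let $W$ be multiplication by $\rho^k$ on $\mathfrak h\oplus\mathfrak h$, with its natural domain $\mathcal D$. Thus for $u=(a,b)$,
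$$\|Wu\|^2=\sum\rho^k\big(|a_k|^2+|b_k|^2\big).$$
With the convention $b_{-1}=0$, define
$$(\mathcal Ju)_k=\rho^k\,(b_{k-1}-b_k,\ a_{k+1}-a_k),\qquad S=\mathcal J|_{\mathcal D}.$$

In the norm $(\sum\rho^k|a_k|^2)^{1/2}$, the shift $(a_k)\mapsto(a_{k+1})$ has norm $\rho^{-1/2}<1$. The shift $(b_k)\mapsto(b_{k-1})$ multiplies this norm by exactly $\rho^{1/2}>1$. Hence
$$\|Su\|\asymp\|Wu\|\ge\|u\|\qquad(u\in\mathcal D),\tag{11}$$
where $\asymp$ means comparability up to positive constants. So $S$ is closed, and the finitely supported sequences form a core. Summation by parts gives
$$\langle u,Su\rangle=2\operatorname{Re}\sum_{k\ge0}\overline{b_k}\,(a_{k+1}-a_k).\tag{12}$$
Thus $S$ is symmetric, and $S^*$ is $\mathcal J$ on its maximal domain.

The kernel of $S^*$ is spanned by the constant sequence $(1,0)$. By (11), $0$ is a point of regular type, so the defect numbers are $(1,1)$. All constant sequences lie in $\operatorname{dom}S^*$, and no nonzero one lies in $\mathcal D$. Therefore
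$$\operatorname{dom}S^*=\mathcal D\dotplus\mathbb C^2 .$$
For a real constant sequence $u$, the number $\langle u,S^*u\rangle$ is real. So $A_\ell=S^*|_{\mathcal D+\mathbb C\ell}$ is a one-dimensional symmetric extension of $S$, hence self-adjoint. Property (a) is clear.

(b) The domain of $A_{\ell_0}$ contains $\mathcal D$ with codimension one. By (11), $A_{\ell_0}$ has compact resolvent. By min–max comparison with $W$, the $j$-th eigenvalue of $|A_{\ell_0}|$ is $\asymp\rho^{j/2}$ for $j\ge2$.

The unitary $(a,b)\mapsto(a,-b)$ preserves the domain of $A_{\ell_0}$ and anticommutes with it. So the nonzero eigenvalues, with multiplicity, are $\pm\mu_k$ with $\mu_k\asymp\rho^k$.

Now add the projection onto the one-dimensional kernel. The resulting operator is invertible, and its $k$-th positive and $k$-th negative eigenvalues still have size $\asymp\rho^k$. A bounded invertible diagonal congruence turns it into $\Delta_\rho$.

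(c) For $\tau\in\mathbb R$ define
$$(T_1u)_k=\Big(a_k+\frac\tau2(b_k+b_{k-1}),\ b_k\Big),\qquad (T_2u)_k=\Big(a_k,\ b_k+\frac\tau2(a_k+a_{k+1})\Big).$$
These are bounded bijections of $\mathfrak h\oplus\mathfrak h$ that map $\mathcal D$ onto itself. Replacing $u$ by $T_1u$ changes (12) by
$$\tau\operatorname{Re}\sum_{k\ge0}\overline{b_k}(b_{k+1}-b_{k-1})=0 .$$
Replacing $u$ by $T_2u$ changes it by
$$\tau\sum_{k\ge0}\big(|a_{k+1}|^2-|a_k|^2\big)=-\tau|a_0|^2 .$$
By polarization, $T_i^*ST_i+C_i=S$ with $C_i$ bounded and self-adjoint. Taking adjoints gives $T_i^*S^*T_i+C_i=S^*$. Hence $T_i^*A_\ell T_i+C_i$ is the restriction of $S^*$ to $T_i^{-1}(\mathcal D+\mathbb C\ell)$.

On $\operatorname{dom}S^*/\mathcal D=\mathbb C^2$, the maps $T_1$ and $T_2$ act as
$$\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\\tau&1\end{pmatrix}.$$
These matrices generate $SL_2(\mathbb R)$. ∎

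**Proof of Theorem C, 3 ⇒ 1.** Take $M=G_\infty$, and suppose $c(L,L',M)<\infty$ with $L'\sim L$. By Proposition 4.1 and Lemma 3.2, $c(L,L,L')=0$. So (C) for $(L,L,L',M)$ gives $c(L,L,M)=0$.

Suppose that $(L,M)$ is not lacunary. By Lemmas 6.1 and 6.2 we may assume $L=L_{\ell_0}$, where $L_\ell=A_\ell\oplus R$.

The group $SL_2(\mathbb R)$ is transitive on ordered pairs of distinct lines. By Lemma 6.2(c) and (I), $c(L_\ell,L_{\ell'},M)$ therefore has the same value $z$ for all $\ell\ne\ell'$.

For $\ell\neq\ell_0$, apply (C) to $(L,L_\ell,L,M)$. With Proposition 4.1 and Lemma 3.2(b), this gives
$$2z=c(L,L_\ell,L)+c(L,L,M)=1.$$
For three distinct lines, (C) now gives $c(L_\ell,L_{\ell'},L_{\ell''})=1/2$. But $(L_\ell,L_{\ell''})$ is semibounded by Lemma 3.2(c). By Proposition 4.1 this value equals a value of $\iota$, so it is an integer or $\infty$. This is a contradiction. ∎

## 7. Non-uniqueness outside the semibounded pairs

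**End of the proof of Theorem B.** Suppose that $(L,M)$ is not semibounded, so that $\iota(L,\cdot,M)\equiv\infty$. We need an index function that is finite on some triple $(L,K,M)$. If the pair is lacunary, Theorem C supplies one.

Otherwise take $M=G_\infty$ and write $L=A\oplus R$, where $A$ is the spectral part of $L$ in $(-\infty,-1]$. The operator $A$ is unbounded. By Lemma 2.1 there is a bounded self-adjoint $B$ whose graph is transversal to $R$. Put $K=2A\oplus B$.

We claim that $(K,M)$ and $(L,K)$ are both lacunary and not semibounded. For $(K,M)$ this holds because $K$ is bounded above but not below.

For $(L,K)$, the symplectic map $(x,y)\mapsto(x-(2A)^{-1}y,\,y)$ of the first summand sends $(G_A,G_{2A})$ to $(G_{2A},G_\infty)$. In the second summand, the transversal pair $(R,G_B)$ is equivalent to $(G_0,G_\infty)$. So $(L,K)$ is equivalent to $(2A\oplus0,G_\infty)$, which proves the claim.

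Let $\mathcal O$ be the symplectic orbit of $(L,K,M)$. Define $c=0$ on $\mathcal O$, and $c=\iota$ elsewhere. Then (I) holds, and (N) holds because no triple of $\mathcal O$ has a semibounded outer pair.

On each side of (C), the two triples share a pair: $(L_1,L_3)$ on the left and $(L_2,L_4)$ on the right. It is the outer pair of one triple and a consecutive pair of the other.

Suppose one of the two triples lies in $\mathcal O$. Then the shared pair is not semibounded, so $\iota=\infty$ on both triples. They cannot both lie in $\mathcal O$, since the shared pair would then be both lacunary and not lacunary. So that side of (C) is still infinite for $c$.

Thus each side of (C) has the same value for $c$ as for $\iota$, and $c$ is an index function. ∎

## 8. Self-adjoint extensions with arbitrary defect numbers

Let $S$ be a closed, densely defined symmetric operator in $H$ that is bounded below. As subspaces of $V$, we have $S^*=S^\omega$.

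A boundary triple is a bounded surjection $\Gamma:S^*\to\mathcal K\oplus\mathcal K$ that has kernel $S$ and preserves $\omega$. It maps the self-adjoint extensions of $S$ bijectively to the Lagrangians of $\mathcal K\oplus\mathcal K$ [11, Chapter 14]. Let $A_F$ be the Friedrichs extension, and put
$$F=\Gamma A_F,\qquad M(\lambda)=\Gamma(G_\lambda\cap S^*).$$

**Corollary E.** *Let $A_1,A_2$ be self-adjoint extensions of $S$ that are bounded below, and let $L_i=\Gamma A_i$. For every real $\lambda$,*
$$n_-(A_2-\lambda)\le n_-(A_1-\lambda)+\iota(L_1,L_2,F).$$
*If $\operatorname{ran}(S-\lambda)$ is closed, then $M(\lambda)$ is Lagrangian and*
$$n_-(A_2-\lambda)+\iota(M(\lambda),L_1,L_2)=n_-(A_1-\lambda)+\iota(L_1,L_2,F).$$

For finite defect numbers and $\lambda$ below the essential spectrum, these are the interlacing bound and the spectral shift formula of [2], written for open half-lines. Comparisons with the Friedrichs extension through the Weyl function are classical; see [6].

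*Proof.* We first prove a reduction formula. Let $X\in\Lambda$ be such that $X+S$ and $X+S^*$ are closed, and put $X'=X\cap S^*$. Then
$$(S+X')^\omega=S^*\cap(X+S)=S+X',$$
so $\Gamma X'$ is Lagrangian. We claim that for any self-adjoint extensions $B_1,B_2$ of $S$,
$$\iota(X,B_1,B_2)=\iota(\Gamma X',\Gamma B_1,\Gamma B_2).\tag{13}$$

Write $v_1=v'+v''$ with $v'\in X'$ and $v''\in X\ominus X'$. Put $s'=v'+v_2+v_3\in S^*$. Since $X+S^*$ is closed, $\|s\|^2\asymp\|s'\|^2+\|v''\|^2$. Also
$$q(v)-q(v',v_2,v_3)=\operatorname{Re}\omega(s',v'')=O(\|s\|^2).$$
So $v''$ may be dropped in (1).

On $S^*$ we have $\|s'\|^2\asymp\|\Gamma s'\|^2+\|P_Ss'\|^2$, where $P_S$ is the orthogonal projection onto $S$. The form
$$q+t\|\Gamma s'\|^2+t\|P_Ss'\|^2$$
dominates the pullback under $\Gamma$ of the form defining the right side of (13). The two forms agree on the subspace $P_Ss'=0$. That subspace maps onto $\Gamma X'\times\Gamma B_1\times\Gamma B_2$, because $v_2$ can be adjusted by any element of $S$. So the two forms have the same index, which proves (13).

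Formula (13) applies to $X=A_1$. If $\operatorname{ran}(S-\lambda)$ is closed, it also applies to $X=G_\lambda$. Indeed, $G_\lambda+S=\{(x,y):y-\lambda x\in\operatorname{ran}(S-\lambda)\}$, likewise for $S^*$, and $\operatorname{ran}(S^*-\lambda)$ is closed by the closed range theorem.

The Friedrichs extension is the largest semibounded extension. That is, $(A_F-\mu)^{-1}\le(A_i-\mu)^{-1}$ for all sufficiently negative $\mu$ [11, Chapter 10]. By (4) and (7), $\iota(A_i,A_F,G_\infty)=0$. Hence (C) for $(A_1,A_2,A_F,G_\infty)$, together with (13), gives
$$\iota(A_1,A_2,G_\infty)=\iota(A_1,A_2,A_F)=\iota(L_1,L_2,F).$$
Finally, (C) for $(G_\lambda,A_1,A_2,G_\infty)$ and Lemma 3.1(c) give
$$\iota(G_\lambda,A_1,A_2)+n_-(A_2-\lambda)=n_-(A_1-\lambda)+\iota(L_1,L_2,F).$$
The inequality follows from $\iota\ge0$, and the equality follows from (13). ∎

## References

1. G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, *The calculus of Duistermaat's triple index*, arXiv:2412.20825.
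2. G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, *The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator*, J. Spectr. Theory 16 (2026), 1–49.
3. B. Booss-Bavnbek, C. Zhu, *The Maslov index in symplectic Banach spaces*, Mem. Amer. Math. Soc. 252 (2018).
4. S. E. Cappell, R. Lee, E. Y. Miller, *On the Maslov index*, Comm. Pure Appl. Math. 47 (1994), 121–186.
5. J.-L. Clerc, K.-H. Neeb, *Orbits of triples in the Shilov boundary of a bounded symmetric domain*, Transform. Groups 11 (2006), 387–426.
6. V. A. Derkach, M. M. Malamud, *Generalized resolvents and the boundary value problems for Hermitian operators with gaps*, J. Funct. Anal. 95 (1991), 1–95.
7. J. J. Duistermaat, *On the Morse index in variational calculus*, Adv. Math. 21 (1976), 173–195.
8. K. Furutani, *Fredholm–Lagrangian–Grassmannian and the Maslov index*, J. Geom. Phys. 51 (2004), 269–331.
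9. P. Kirk, M. Lesch, *The η-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary*, Forum Math. 16 (2004), 553–629.
10. K.-H. Neeb, B. Ørsted, *A topological Maslov index for 3-graded Lie groups*, J. Funct. Anal. 233 (2006), 426–477.
11. K. Schmüdgen, *Unbounded Self-adjoint Operators on Hilbert Space*, Springer, 2012.
12. T. Thomas, *The Maslov index as a quadratic space*, Math. Res. Lett. 13 (2006), 985–999.
13. C. Wahl, *Noncommutative Maslov index and eta forms*, arXiv:math/0309323.
14. C. T. C. Wall, *Non-additivity of the signature*, Invent. Math. 7 (1969), 269–274.
15. Y. Zhou, L. Wu, C. Zhu, *Hörmander index in finite-dimensional case*, Front. Math. China 13 (2018), 725–761.
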